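\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LPEC}{\mathrm{LPEC}}

\title{Computing B-stationary Points of Mathematical Programs\\ with Equilibrium Constraints under a Local Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a method for mathematical programs with equilibrium constraints (MPECs) for which every feasible accumulation point that satisfies a local error bound is B-stationary. The error bound is needed only at that point, the data need only be continuously differentiable, and all subproblems may be solved inexactly. The closest earlier results require either MPEC-LICQ at the limit, or MPEC-MFCQ at all feasible points together with exact solutions of branch nonlinear programs (BNLPs).
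Suppose now that the starting point is feasible and the error bound holds at all feasible points. With Lipschitz gradients, the method reaches accuracy $\eps$ after solving $O(\eps^{-2})$ linear programs with equilibrium constraints (LPECs), and the order is optimal. With exact BNLP solves and semialgebraic or analytic data, it terminates finitely, even if stationary points are not isolated.
Without any constraint qualification, a second method accumulates at a point that is asymptotically stationary on every branch. Finally, we show that no method based on BNLP solves terminates finitely for all smooth data, and that the Abadie condition in place of the error bound forces exponentially many evaluations.

\medskip\noindent\textbf{Keywords:} MPEC, B-stationarity, error bound, exact penalty, evaluation complexity

\noindent\textbf{MSC:} 90C30, 90C33, 90C60, 65K10
\end{abstract}

\section{Introduction}\label{sec:intro}
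We consider the mathematical program with equilibrium constraints (MPEC)
\begin{equation}\label{eq:mpec}
\min_{x\in X}\ f(x)\quad\text{s.t.}\quad c(x)\ge0,\qquad 0\le x_1\perp x_2\ge0 .
\end{equation}
Here $x=(x_0,x_1,x_2)\in\R^n$ with $x_1,x_2\in\R^m$, the set $X$ is a polyhedron, and $f:\R^n\to\R$ and $c:\R^n\to\R^{n_c}$ are continuously differentiable. An equality constraint is written as two inequalities, which does not affect any of our assumptions.

A feasible point is B-stationary if the linearized problem, with the complementarity constraints retained, has no descent direction~\cite{SS}. This property is easily lost in the limit. For $f=x_1^2-x_2$, the steepest feasible slope at $(t,0)$ tends to zero as $t\downarrow0$, but at the origin $f$ decreases along the $x_2$-axis. Accordingly, most guarantees concern the weaker notions of C- or M-stationarity. This is the case for regularization methods~\cite{KS}, for the SQP method of~\cite{BG}, and for augmented Lagrangian methods~\cite{GD,JKMW}, including the complexity bounds of~\cite{WTP}. The method of~\cite{WB} reaches B-stationarity under a second-order condition along the iterates.

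More is known if the whole feasible set can be kept in the subproblems. B-stationary accumulation points are obtained for bound constraints in~\cite{KLLM}, for linear and quadratic programs with complementarity constraints in~\cite{HLZZ}, and for any closed set with a computable projection in~\cite{OW}; see also~\cite{DM}. For nonlinear constraints, Scholtes and St\"ohr~\cite{SSt} studied an exact penalty trust-region method. Leyffer and Munson~\cite{LM} proposed a filter method based on linear programs with equilibrium constraints (LPECs) and analyzed it under MPEC-MFCQ. Two recent results are closest to ours.

The method MPECopt of Nurkanovi\'c and Leyffer~\cite{NL} alternates between LPECs and branch nonlinear programs (BNLPs). Their main theorem~\cite[Theorem 4.2]{NL} assumes $C^2$ data, a compact feasible set, MPEC-MFCQ at every feasible point, and a BNLP solver that returns exact stationary points with a locally uniform decrease. It asserts convergence to B-stationary points, and finite termination if all stationary points of all BNLPs are isolated. Inexact BNLP solves are left as an open problem.

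Birgin and Mart\'inez~\cite{BM} give an augmented Lagrangian method that needs no LPECs. Each feasible accumulation point at which MPEC-LICQ holds is B-stationary, even if the penalty parameters diverge. They show that their method can fail under MPEC-MFCQ, and they point out that their hypotheses and those of~\cite{NL} are not comparable.

\medskip\noindent\textit{Contributions:}
We prove one convergence theorem whose constraint qualification is weaker than both.
\begin{enumerate}
\item Every feasible accumulation point of our method at which a local error bound holds is B-stationary (Theorem~\ref{th:main}). BNLPs may be solved inexactly or skipped, and LPECs only need to be solved within a factor of two.
\item For semialgebraic, analytic, or more generally definable data, finite termination needs no isolatedness assumption (Theorem~\ref{th:finite}). This also applies to the unmodified MPECopt.
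\item An approximate B-stationary point is found with $O(\eps^{-2})$ LPECs and evaluations. The bound does not depend on $n$, $m$ or $n_c$, and its order is optimal (Theorem~\ref{th:complexity}).
\item With no constraint qualification at all, a second method accumulates at a point that satisfies the complementary approximate KKT condition on every branch through it (Theorem~\ref{th:nocq}).
\end{enumerate}
Some change to MPECopt is necessary: Example~\ref{ex:NL} satisfies all assumptions of~\cite[Theorem 4.2]{NL}, yet no accumulation point is B-stationary. We also show that the results in items 2 and 3 fail, for every method in a natural class, if definability is replaced by $C^\infty$ smoothness or the error bound by the Abadie condition.

Several ingredients are borrowed. Alternating LPECs and BNLPs comes from~\cite{NL}, and resetting the radius from~\cite{LM,KLLM}. The elastic subproblem is classical~\cite{Fl}, and the acceptance test is that of direct search~\cite{KLT}. The idea of restoring the constraints after a change of branch, so that a large penalty does not reject the step, is taken from~\cite{BM}. Error bounds are used in the analysis of other penalty and multiplier methods in~\cite{Mo,AHPS,KK}. For standard nonlinear programs, the order $\eps^{-2}$ with a bounded exact penalty is due to~\cite{CGT}.

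\medskip\noindent\textit{Notation:}
We write $\|\cdot\|$ for the $\ell_\infty$-norm and measure distances in it. Tangent and normal cones to a set $S$ are $\T_S(x)$ and $\mathcal N_S(x)$. We put $c^-=\max(0,-c)$. A number is \emph{dyadic} if it belongs to $\{1,\frac12,\frac14,\dots\}$.

\medskip\noindent\textit{Outline:}
Section~\ref{sec:prelim} collects definitions, Section~\ref{sec:method} states the methods, and Section~\ref{sec:conv} analyzes them. Section~\ref{sec:limits} contains the counterexample and the impossibility results, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
Let $C=\{x\in X\mid 0\le x_1\perp x_2\ge0\}$, and let $\Omega=\{x\in C\mid c(x)\ge0\}$ be the feasible set. The set $C$ is the union of the polyhedral \emph{branches}
\[
C_I=\{x\in C\mid x_{1,i}=0\ \ \forall i\in I,\quad x_{2,i}=0\ \ \forall i\notin I\},\qquad I\subseteq\{1,\dots,m\}.
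\]
The problem $\mathrm{BNLP}(I)$ is to minimize $f$ over $\Omega\cap C_I$. We measure infeasibility and linearized infeasibility by
\[
h(x)=\max\{0,\ \max_i\,(-c_i(x))\},\qquad \ell(x;d)=\max\{0,\ \max_i\,(-c_i(x)-\nabla c_i(x)^\top d)\}.
\]

\begin{definition}[B-stationarity]\label{def:B}
A point $x^*\in\Omega$ is B-stationary if $\nabla f(x^*)^\top d\ge0$ for all $d\in\T_C(x^*)$ such that $\nabla c_i(x^*)^\top d\ge0$ whenever $c_i(x^*)=0$.
\end{definition}
This is the algebraic notion used in~\cite{NL}. It says that $x^*$ is a KKT point of every BNLP for which it is feasible. It implies that $\nabla f(x^*)^\top d\ge0$ on $\T_\Omega(x^*)$, which is the notion used in~\cite{BM}.

\begin{definition}[Error bound]\label{def:EB}
The error bound holds at $x^*\in\Omega$ if there are $\kappa\ge1$ and $\delta>0$ such that $\dist(x,\Omega)\le\kappa h(x)$ for all $x\in C$ with $\|x-x^*\|\le\delta$.
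\end{definition}
This property is also called metric subregularity. It holds if every BNLP through $x^*$ has an error bound there. Hence it holds for affine $c$, by Hoffman's lemma. It also holds under MPEC-MFCQ, and so under MPEC-LICQ, because each of these BNLPs then satisfies MFCQ~\cite{FK}, which gives an error bound~\cite{Ro}. See~\cite{BCH} for many weaker sufficient conditions.

Individual branches may be degenerate. For $c(x)=x_2-x_1-x_0^2$ and $X=\R^3$, the feasible point $(x_0,0,\max(x_2,x_0^2))$ shows that the error bound holds with $\kappa=1$. Yet the branch $x_2=0$ violates even the Guignard condition at the origin.

Without a constraint qualification, a local minimizer need not satisfy Definition~\ref{def:B}. It does satisfy the following branchwise form of the complementary approximate KKT (CAKKT) condition, by the penalty argument of~\cite{AMS}.

\begin{definition}[Piecewise CAKKT]\label{def:CAKKT}
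A point $x^*\in\Omega$ is piecewise CAKKT if for every $I$ with $x^*\in C_I$ there are $y^i\in C_I$ with $y^i\to x^*$ and $\mu^i\ge0$ such that
\[
\dist\big(\nabla c(y^i)\mu^i-\nabla f(y^i),\ \mathcal N_{C_I}(y^i)\big)\to0,\qquad \sum_l\mu^i_l\,|c_l(y^i)|\to0 .
\]
\end{definition}
Such a point is B-stationary if every BNLP through it is CAKKT-regular there. CAKKT-regularity is the weakest condition on the constraints under which CAKKT implies KKT, and it follows from the cone-continuity property~\cite{AMRS}.

\section{A method for computing B-stationary points}\label{sec:method}
\subsection{Summary of the approach}
The method keeps its iterates in $C$ and decreases the merit function $\Phi_\pi=f+\pi h$. Given a tolerance $\eps$, an inner loop tries LPEC steps with the radii $\rho=\eps,2\eps,\dots,1$. A step is accepted if it decreases $\Phi_\pi$ by at least $\rho^2$, and a BNLP solver may then improve it. The loop ends when all radii fail at the same point. It is this failure at all scales that survives passage to the limit.

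If $\pi\rho>1$, the penalty can reject a good step because of the curvature of $c$. In that case we try a second step, computed with the smaller weight $1/\rho$ and followed by a restoration. An outer loop halves $\eps$, and doubles $\pi$ if the infeasibility exceeds $\eps$.

\subsection{The LPEC subproblems}
For $x\in C$ and $\pi,\rho>0$, the problem $\LPEC(x,\pi,\rho)$ is
\begin{equation}\label{eq:lpec}
\Delta_\pi(x,\rho)=\max\big\{-\nabla f(x)^\top d+\pi\big(h(x)-\ell(x;d)\big)\ \big|\ x+d\in C,\ \|d\|\le\rho\big\}.
\end{equation}
One slack variable for $\ell$ turns it into an LPEC. Since $d=0$ is feasible, $\Delta_\pi(x,\rho)$ is nonnegative, and it is nondecreasing in $\rho$. To \emph{solve} \eqref{eq:lpec} means to find a feasible $d$ with objective value at least $\frac12\Delta_\pi(x,\rho)$. This suffices to decide whether $\Delta_\pi(x,\rho)=0$.

We call $x$ \emph{stationary for $\Phi_\pi$ on $C$} if the directional derivative $\Phi_\pi'(x;d)$ is nonnegative for all $d\in\T_C(x)$. Stationarity for $h$, and stationarity on a branch, are defined in the same way. The lemmas of this section are proved in Appendix~\ref{app}.

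\begin{lemma}\label{lem:Delta}
Let $x\in C$.
\begin{enumerate}
\item[(a)] If $x$ is stationary for $\Phi_\pi$ on $C$, then $\Delta_\pi(x,\rho)=0$ for all small $\rho$. Conversely, $x$ is stationary if $\liminf_{\rho\downarrow0}\Delta_\pi(x,\rho)/\rho=0$.
\item[(b)] If $x\in\Omega$ is not B-stationary, there are $\gamma,\rho_0>0$ with $\Delta_\pi(x,\rho)\ge\gamma\rho$ for all $\rho\le\rho_0$ and all $\pi>0$. In particular, a feasible point that is stationary for some $\Phi_\pi$ is B-stationary.
\item[(c)] If $x^k\to x$ in $C$, then $\Delta_\pi(x,\rho)\le\liminf_k\Delta_\pi(x^k,2\rho)$.
\end{enumerate}
\end{lemma}

Let $G=\sup_X\|\nabla f\|_1$. Let $\omega(\rho)$ be the supremum of $\|\nabla g(x)-\nabla g(y)\|_1$ over $g\in\{f,c_1,\dots,c_{n_c}\}$ and $x,y\in X$ with $\|x-y\|\le\rho$. For $x,x+d\in X$ and $\|d\|\le\rho$, the mean value theorem gives
\begin{equation}\label{eq:taylor}
|f(x+d)-f(x)-\nabla f(x)^\top d|\le\rho\,\omega(\rho),\qquad |h(x+d)-\ell(x;d)|\le\rho\,\omega(\rho).
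\end{equation}

The restoration uses the LPEC
\begin{equation}\label{eq:rest}
\min_d\ \|d\|\quad\text{s.t.}\quad y+d\in C,\qquad \ell(y;d)\le\tfrac12h(y).
\end{equation}
For $\pi\in\{1,2,4,\dots\}$, the routine $\textsc{Restore}(y,\pi)$ repeats the update $y\gets y+d$ a total of $3\log_2\pi$ times. Here $d$ is a feasible point of \eqref{eq:rest} whose norm is at most twice the minimum. The routine stops early if \eqref{eq:rest} is infeasible.

\begin{lemma}\label{lem:restore}
Let the error bound hold at $x^*$ with constants $\kappa,\delta$. Let $y\in C$ satisfy $\|y-x^*\|+8\kappa h(y)\le\delta$ and $8\kappa\,\omega(2\kappa h(y))\le1$. Then $z=\textsc{Restore}(y,\pi)$ satisfies $\Phi_\pi(z)\le f(y)+(8\kappa G+1)h(y)$.
\end{lemma}

\subsection{The inner and outer loops}
Algorithms~\ref{alg:inner} and~\ref{alg:outer} state the method.

\begin{algorithm}[ht]
\caption{$\textsc{Descent}(x,\pi,\eps)$, for $x\in C$, $\pi\in\{1,2,4,\dots\}$ and dyadic $\eps$}\label{alg:inner}
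\begin{algorithmic}[1]
\State $\rho\gets\eps$
\While{$\rho\le1$}
\State Solve $\LPEC(x,\pi,\rho)$ for $d$; \ $y\gets x+d$\label{l:plain}
\If{$\Phi_\pi(y)>\Phi_\pi(x)-\rho^2$ and $\pi\rho>1$}
\State Solve $\LPEC(x,1/\rho,\rho)$ for $d$; \ $y\gets\textsc{Restore}(x+d,\pi)$\label{l:corr}
\EndIf
\If{$\Phi_\pi(y)\le\Phi_\pi(x)-\rho^2$}
\State Choose any $x^+\in C$ with $\Phi_\pi(x^+)\le\Phi_\pi(y)$; \ $x\gets x^+$; \ $\rho\gets\eps$\label{l:bnlp} \Comment{BNLP step}
\Else
\State $\rho\gets2\rho$
\EndIf
\EndWhile
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Computing a B-stationary point}\label{alg:outer}
\begin{algorithmic}[1]
\State Choose $x^0\in C$; \ $\pi_1=1$
\For{$k=1,2,\dots$}
\State $\eps_k=2^{-k}$; \ $w=x^{k-1}$ if $\Phi_{\pi_k}(x^{k-1})\le\Phi_{\pi_k}(x^0)$, and $w=x^0$ otherwise
\State $x^k=\textsc{Descent}(w,\pi_k,\eps_k)$
\State \textbf{if} $h(x^k)=0$ and $\Delta_{\pi_k}(x^k,\eps_k)=0$ \textbf{then stop}
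\State $\pi_{k+1}=2\pi_k$ if $h(x^k)>\eps_k$, and $\pi_{k+1}=\pi_k$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

In line~\ref{l:bnlp} of Algorithm~\ref{alg:inner} one may take $x^+=y$, or the output of any solver whenever it is no worse than $y$. A natural choice is to pick a branch $C_I\ni y$ and run a solver from $(y,h(y))$ on the elastic BNLP
\begin{equation}\label{eq:elastic}
\min_{x\in C_I,\ t\ge0}\ f(x)+\pi t\quad\text{s.t.}\quad c_i(x)+t\ge0,\quad i=1,\dots,n_c .
\end{equation}
We call the BNLP step \emph{exact} if $x^+$ is stationary for $\Phi_\pi$ on some branch containing it. This holds if $x^+$ comes from a KKT point of \eqref{eq:elastic}. Exactness is used only in Theorem~\ref{th:finite}.

\begin{lemma}\label{lem:descent}
Let $f$ be bounded below on $C$, and put $D'=\Phi_\pi(w)-\inf_Cf$ and $\nu=\log_2\pi$. Then $\textsc{Descent}(w,\pi,\eps)$ solves at most
\[
D'\eps^{-2}+\log_2(2/\eps)+4\nu^2(D'\pi^2+1)
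\]
LPECs. It returns $x\in C$ with $\Phi_\pi(x)\le\Phi_\pi(w)$ and
\begin{equation}\label{eq:key}
\Delta_\pi(x,\rho)\le2\rho^2+2(1+\pi)\rho\,\omega(\rho)\qquad\text{for all dyadic }\rho\ge\eps .
\end{equation}
\end{lemma}

\subsection{A variant without constraint qualifications}
If the error bound fails, a single LPEC no longer compares the branches reliably, and we examine them one at a time. For a \emph{level} $i\ge1$, let $Q_i=f+2^i\|c^-\|_2^2$. Given $x\in C$ and a nonempty branch $C_I$, let $p$ be the Euclidean projection of $x$ onto $C_I$, and let $R(y)=Q_i(y)+\frac12\|y-x\|_2^2$. A \emph{probe} of level $i$ on $C_I$ at $x$ is a point $y\in C_I$ with
\begin{equation}\label{eq:probe}
R(y)\le R(p),\qquad\dist\big(-\nabla R(y),\mathcal N_{C_I}(y)\big)\le2^{-i}.
\end{equation}
For bounded $X$, gradient projection started at $p$ finds a probe in finitely many steps~\cite{CM}.

Algorithm~\ref{alg:nocq} stores a reference value $\varphi_i$ for each level. It returns to a lower level whenever a probe improves that level's value enough. This control structure is borrowed from finite-injury arguments in computability theory~\cite{So}. The number of probes in an iteration can be exponential in the number of nearly biactive pairs.

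\begin{algorithm}[ht]
\caption{Computing a piecewise CAKKT point}\label{alg:nocq}
\begin{algorithmic}[1]
\State Choose $x^0\in\Omega$ and $\theta>0$; \ $j_0=1$; \ $\varphi_1\gets f(x^0)$
\For{$k=0,1,\dots$}
\State Compute a probe at $x^k$ for each level $i\le j_k$ and each $I$ with $\dist(x^k,C_I)\le\theta$
\If{some probe $y$ of some level $i$ has $Q_i(y)<\varphi_i-2^{-i}$}
\State Take such a probe with the least $i$; \ $j_{k+1}=i$; \ $x^{k+1}=y$ \Comment{return}
\Else
\State $j_{k+1}=j_k+1$; \ let $x^{k+1}$ minimize $Q_{j_{k+1}}$ over $\{x^k,x^0\}$ \Comment{advance}
\EndIf
\State $\varphi_{j_{k+1}}\gets Q_{j_{k+1}}(x^{k+1})$
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Convergence analysis}\label{sec:conv}
\subsection{Assumptions}
\begin{assumption}\label{as:X}
The polyhedron $X$ is bounded.
\end{assumption}
Then $G<\infty$ and $\omega(\rho)\to0$ as $\rho\to0$. If the feasible set is compact, as in~\cite{NL}, we can take for $X$ any box that contains it in its interior. Unlike MPECopt, our methods need to be given this box.

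The next assumption is not needed for the main statement of Theorem~\ref{th:main}. It serves to bound the penalty parameter.
\begin{assumption}\label{as:EB}
The point $x^0$ is feasible, and the error bound holds at every point of $\Omega$.
\end{assumption}

\subsection{Main convergence results}
We first show that an error bound limits the penalty increases.

\begin{lemma}\label{lem:penalty}
Let $\kappa\ge1$. Suppose that an iterate of Algorithm~\ref{alg:outer}, with $h_k=h(x^k)$, satisfies
\[
h_k>\eps_k,\qquad\dist(x^k,\Omega)\le\kappa h_k,\qquad2\kappa h_k\le1,\qquad20\kappa\,\omega(2\kappa h_k)\le1 .
\]
Then $\pi_k\le4\kappa(G+2)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the least dyadic number with $\rho\ge\kappa h_k$, so that $\eps_k\le\rho\le2\kappa h_k$. Let $d$ be the step from $x^k$ to a nearest point of $\Omega$. Then $d$ is feasible for $\LPEC(x^k,\pi_k,\rho)$, and $\ell(x^k;d)\le\rho\,\omega(\rho)$ by \eqref{eq:taylor}. Hence
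\[
\Delta_{\pi_k}(x^k,\rho)\ge-G\rho+\pi_k\Big(\frac{\rho}{2\kappa}-\rho\,\omega(\rho)\Big).
\]
Compare this with \eqref{eq:key} and divide by $\rho$. Since $\pi_k\ge1$ and $\rho\le1$, we obtain
\[
\frac{\pi_k}{2\kappa}\le G+2+5\pi_k\,\omega(\rho)\le G+2+\frac{\pi_k}{4\kappa}. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let Assumption~\ref{as:X} hold. Then every feasible accumulation point of Algorithm~\ref{alg:outer} at which the error bound holds is B-stationary. More precisely, exactly one of the following occurs.
\begin{enumerate}
\item The algorithm stops at a B-stationary point.
\item The sequence $\{x^k\}$ is infinite, $\pi_k$ is eventually constant, and every accumulation point is feasible and B-stationary.
\item We have $\pi_k\to\infty$. Every accumulation point is stationary for $h$ on $C$, and every feasible one at which the error bound holds is B-stationary. At least one accumulation point is infeasible or violates the error bound.
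\end{enumerate}
If $x^0\in\Omega$, all accumulation points are feasible. Under Assumption~\ref{as:EB}, outcome~3 does not occur.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent}, each outer iteration is finite. If the algorithm stops, the last iterate is B-stationary by Lemma~\ref{lem:Delta}(b) and the monotonicity of $\Delta_\pi$ in $\rho$. Otherwise, let $x^k\to x^*$ along a subsequence. All limits below are taken along it.

\emph{Bounded penalty.} Suppose that $\pi_k=\pi$ for all large $k$. Then $h(x^k)\le\eps_k$ for large $k$, so $x^*\in\Omega$. For dyadic $\rho\le\frac12$, Lemma~\ref{lem:Delta}(c) and \eqref{eq:key} give
\[
\Delta_\pi(x^*,\rho)\le8\rho^2+4(1+\pi)\rho\,\omega(2\rho)=o(\rho).
\]
By Lemma~\ref{lem:Delta}(a,b), $x^*$ is stationary for $\Phi_\pi$ and hence B-stationary. This is outcome~2.

\emph{Unbounded penalty: stationarity for $h$.} From now on, let $\pi_k\to\infty$. Write $\Delta^h$ for the value of \eqref{eq:lpec} with $f=0$ and $\pi=1$. Then $\pi\Delta^h(x,\rho)\le\Delta_\pi(x,\rho)+G\rho$. For dyadic $\rho\le\frac12$, Lemma~\ref{lem:Delta}(c) and \eqref{eq:key} give
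\[
\Delta^h(x^*,\rho)\le\liminf_k\frac{\Delta_{\pi_k}(x^k,2\rho)+2G\rho}{\pi_k}\le4\rho\,\omega(2\rho).
\]
So $x^*$ is stationary for $h$, by Lemma~\ref{lem:Delta}(a) applied with $f=0$.

\emph{Unbounded penalty: B-stationarity.} Suppose that $x^*\in\Omega$ satisfies the error bound but is not B-stationary. By Lemma~\ref{lem:Delta}(b), there is $\gamma>0$ with $\Delta_{1/\rho}(x^*,\rho/2)\ge\gamma\rho$ for all small $\rho$. Fix a small dyadic $\rho$. Then choose $k$ so large that
\[
\eps_k\le\rho,\quad\pi_k\rho>1,\quad\|x^k-x^*\|\le\rho,\quad h(x^k)\le\rho^3,\quad\Delta_{1/\rho}(x^k,\rho)\ge\gamma\rho/2 .
\]
The last inequality is possible by Lemma~\ref{lem:Delta}(c). Before returning $x^k$, Algorithm~\ref{alg:inner} executed line~\ref{l:corr} at $x^k$ with this radius and rejected the result. The step $d$ computed there satisfies
\[
-\nabla f(x^k)^\top d+\rho^{-1}\big(h(x^k)-\ell(x^k;d)\big)\ge\gamma\rho/4 .
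\]
Therefore $\nabla f(x^k)^\top d\le-\gamma\rho/4+\rho^2$ and $\ell(x^k;d)\le\rho^3+G\rho^2$. By \eqref{eq:taylor}, the point $y=x^k+d$ satisfies $\|y-x^*\|\le2\rho$ and
\[
f(y)\le f(x^k)-\gamma\rho/4+\rho^2+\rho\,\omega(\rho),\qquad h(y)\le\rho^3+G\rho^2+\rho\,\omega(\rho).
\]
The error terms are $o(\rho)$ and do not depend on $k$. So, if $\rho$ was chosen small enough, Lemma~\ref{lem:restore} applies, and $z=\textsc{Restore}(y,\pi_k)$ satisfies
\[
\Phi_{\pi_k}(z)\le f(x^k)-\gamma\rho/4+o(\rho)\le\Phi_{\pi_k}(x^k)-\rho^2 .
\]
Thus $z$ would have been accepted, which is a contradiction.

\emph{The remaining claims.} Take an accumulation point of those iterates at which the penalty is doubled. If it were feasible and satisfied the error bound, Lemma~\ref{lem:penalty} would bound $\pi_k$ along a subsequence, which is impossible. This completes outcome~3.

Finally, if $x^0\in\Omega$, then $\Phi_{\pi_k}(x^k)\le f(x^0)$, that is,
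\begin{equation}\label{eq:pih}
\pi_kh(x^k)\le f(x^0)-\inf_Xf .
\end{equation}
So all accumulation points are feasible in outcome~3 as well. Under Assumption~\ref{as:EB} they also satisfy the error bound, and outcome~3 is excluded.
\end{proof}

\begin{remark}
The proofs in this section use only that $C$ is a finite union of polyhedra. They therefore cover switching and vanishing constraints, and the cardinality constraints of~\cite{BM}.
\end{remark}

\subsection{Finite termination}
We call the data \emph{definable} if the restrictions of $f$ and $c$ to $X$ are definable in a common o-minimal structure on the real field~\cite{vdD}. This includes semialgebraic functions, functions that are analytic near a bounded $X$, and their compositions with $\exp$ and $\log$. The next lemma is a form of the definable Sard theorem~\cite{BDLS}. We include the short proof.

\begin{lemma}\label{lem:sard}
Let $\phi$ be a continuous definable function on a definable set $Y$. Let $S$ be the set of $x\in Y$ such that $\phi(y)\ge\phi(x)-o(\|y-x\|)$ as $y\to x$ in $Y$. Then $\phi(S)$ is finite.
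\end{lemma}
\begin{proof}
The set $S$ is definable. Hence it has finitely many connected components, and any two points of a component are joined by a continuous definable path $\sigma$ in $S$~\cite{vdD}. Both $\sigma$ and $\phi\circ\sigma$ are $C^1$ outside a finite set. At any other $t$, the defining inequality with $x=\sigma(t)$ and $y=\sigma(t\pm\tau)$ gives $\pm(\phi\circ\sigma)'(t)\ge0$. So $\phi$ is constant on each component.
\end{proof}

\begin{theorem}\label{th:finite}
Let Assumption~\ref{as:X} hold, let the data be definable, and let all BNLP steps be exact. Then outcome~2 of Theorem~\ref{th:main} does not occur. In particular, under Assumption~\ref{as:EB}, Algorithm~\ref{alg:outer} stops at a B-stationary point after finitely many LPEC and BNLP solves.
\end{theorem}
\begin{proof}
Suppose that outcome~2 occurs, with final penalty $\pi$. Apply Lemma~\ref{lem:sard} to $\phi=\Phi_\pi$ and $Y=C_I$ for each $I$. It shows that $\Phi_\pi$ takes only finitely many values at the results of exact BNLP steps.

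For large $k$, the call of \textsc{Descent} starts at $x^{k-1}$, and each accepted step strictly decreases $\Phi_\pi$. So only finitely many steps are accepted, and $x^k=x^*$ for all large $k$. By the proof of Theorem~\ref{th:main}, $x^*$ is feasible and stationary for $\Phi_\pi$. Lemma~\ref{lem:Delta}(a) gives $\Delta_\pi(x^*,\eps_k)=0$ for large $k$, so the algorithm stops. This is a contradiction.
\end{proof}

\begin{remark}
The proof only needs each problem \eqref{eq:elastic} to have finitely many stationary values. This also holds if these problems are convex or have isolated stationary points.

The argument applies to MPECopt as well. Its Phase~II iterates are KKT points of BNLPs with strictly decreasing objective values. By Lemma~\ref{lem:sard} with $\phi=f$ and $Y=\Omega\cap C_I$, it performs only finitely many major iterations on definable data. So for such data the isolatedness hypothesis of~\cite[Theorem 4.2]{NL} can be deleted.
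\end{remark}

\subsection{Evaluation complexity}
The example in the introduction shows that a small value of $\Delta_\pi(x,\rho)/\rho$ for one small radius is too weak a criterion. We call $x\in C$ \emph{$(\eps,\pi,K)$-stationary} if
\begin{equation}\label{eq:approx}
h(x)\le\eps\qquad\text{and}\qquad\Delta_\pi(x,\rho)\le K\rho^2\quad\text{for all }\rho\in[\eps,1].
\end{equation}
For fixed $\pi$ and $K$, Lemma~\ref{lem:Delta} shows that every limit of such points as $\eps\to0$ is B-stationary. For an unconstrained problem, \eqref{eq:approx} says that $\|\nabla f(x)\|_1\le K\eps$.

\begin{theorem}\label{th:complexity}
Let $x^0\in\Omega$, and let $D=f(x^0)-\inf_Xf$ and $G$ be finite. Suppose that there are $L,\kappa\ge1$ and $\eta>0$ such that $\omega(\rho)\le L\rho$ for all $\rho$, and $\dist(x,\Omega)\le\kappa h(x)$ for all $x\in C$ with $h(x)\le\eta$. Put
\[
\bar h=\min\Big\{\eta,\frac1{40\kappa^2L}\Big\},\qquad\bar\pi=2\max\Big\{\frac D{\bar h},\ 4\kappa(G+2)\Big\},\qquad K=8+8(1+\bar\pi)L .
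\]
For every dyadic $\eps\le\frac12$, Algorithm~\ref{alg:outer} stops at a B-stationary point, or produces an $(\eps,\pi,K)$-stationary iterate with $\pi\le\bar\pi$, after at most
\[
\tfrac43D\bar\pi^2\eps^{-2}+O\big(\log^2(1/\eps)\big)
\]
LPEC solves. The implied constant depends only on $D$ and $\bar\pi$.
\end{theorem}
Here $X$ may be unbounded. If the gradients are Lipschitz on $X$, the hypotheses follow from Assumptions~\ref{as:X} and~\ref{as:EB} by compactness. With $x^+=y$ in the BNLP step, the number of function and gradient evaluations is at most a constant multiple of the number of LPECs.

\begin{proof}
Suppose that the penalty is doubled at iteration $k$. If $h(x^k)>\bar h$, then $\pi_k\le D/\bar h$ by \eqref{eq:pih}. Otherwise Lemma~\ref{lem:penalty} gives $\pi_k\le4\kappa(G+2)$. Hence $\pi_k\le\bar\pi$ for all $k$, and there are at most $\lfloor\log_2\bar\pi\rfloor$ doublings.

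Let $\eps=2^{-j}$ and $M=j+\lfloor\log_2\bar\pi\rfloor$. Unless the algorithm stops earlier, some $k\in\{j,\dots,M\}$ has $h(x^k)\le\eps_k\le\eps$. Given $\rho\in[\eps,1]$, apply \eqref{eq:key} at the least dyadic number $\rho'\ge\rho$. Since $\rho'\le2\rho$, this gives $\Delta_{\pi_k}(x^k,\rho)\le K\rho^2$.

Every call of \textsc{Descent} has $D'\le D$. By Lemma~\ref{lem:descent}, the first $M$ calls solve at most $\frac43D4^M+O(M^2)$ LPECs, and $4^M\le\bar\pi^2\eps^{-2}$.
\end{proof}

\begin{remark}[Optimality of the order]
The order $\eps^{-2}$ cannot be improved, even without constraints, where $h\equiv0$ and $G,\kappa,\eta$ play no role. Consider functions $g:\R^r\to\R$ with $g(0)-\inf g\le D$ and $L$-Lipschitz gradient in the Euclidean norm, with $r$ unrestricted. By~\cite{CDHS}, any algorithm needs at least a constant times $LD\eps^{-2}$ evaluations in the worst case to reach $\|\nabla g\|_2\le\eps$.

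To pass to our norms, define $A$ by $A^\top v=2^{-r}(s^\top v)_{s\in\{\pm1\}^r}$. Khintchine's inequality gives $\|v\|_2/\sqrt2\le\|A^\top v\|_1\le\|v\|_2$, and so $\|Ax\|_2\le\|x\|$. Thus $f(x)=g(Ax)$ has $\omega(\rho)\le L\rho$, and $\|\nabla g(Ax)\|_2\le\sqrt2\,\|\nabla f(x)\|_1$. Hence any method for $f$ yields a method for $g$.
\end{remark}

\subsection{Convergence without constraint qualifications}
\begin{theorem}\label{th:nocq}
Let Assumption~\ref{as:X} hold, and let $\{x^k\}$ be generated by Algorithm~\ref{alg:nocq}. Then all accumulation points are feasible. Every accumulation point $x^*$ with $f(x^*)=\liminf_kf(x^k)$ is piecewise CAKKT, and at least one such point exists.
\end{theorem}
\begin{proof}
We first show that $j_k\to\infty$. Suppose that every level below $i$ is visited only finitely often. From some iteration on, level $i$ can then be entered only by a return, and each return lowers $\varphi_i$ by more than $2^{-i}$. Since $Q_i$ is bounded below, level $i$ is also visited only finitely often. Induction on $i$ proves the claim.

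Every stored value satisfies $\varphi_i\le f(x^0)$. Hence $2^{j_k}\|c^-(x^k)\|_2^2\le f(x^0)-\min_Xf$, and all accumulation points are feasible. Put $V=\liminf_kf(x^k)$. By compactness there is an accumulation point $x^*$ with $f(x^*)=V$. Fix any such point, and a branch $C_I$ containing it.

The level rises by at most one in each iteration. So there is a last index $k_i$ with $j_{k_i}=i$, and $j_k>i$ for all $k>k_i$. From iteration $k_i$ on, $\varphi_i=Q_i(x^{k_i})\ge f(x^{k_i})$. A return always chooses the least possible level. Therefore every probe $y$ of level $i$ computed at an iteration $k\ge k_i$ satisfies
\begin{equation}\label{eq:noinjury}
Q_i(y)\ge f(x^{k_i})-2^{-i}.
\end{equation}

Fix $i$, and let $x^k\to x^*$ along a subsequence. The projections $p$ of $x^k$ onto $C_I$ also tend to $x^*$, so $R(p)\to Q_i(x^*)=V$. We can thus choose $k\ge k_i$ such that $z^i:=x^k$ satisfies $\|z^i-x^*\|\le\min\{\theta,2^{-i}\}$, and the probe $y^i$ of level $i$ on $C_I$ at $z^i$ satisfies
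\begin{equation}\label{eq:upper}
Q_i(y^i)+\tfrac12\|y^i-z^i\|_2^2\le V+2^{-i}.
\end{equation}
Together with \eqref{eq:noinjury}, this gives $\frac12\|y^i-z^i\|_2^2\le V-f(x^{k_i})+2^{1-i}$. Since $k_i\to\infty$, the right-hand side has limit superior at most zero. Hence $y^i-z^i\to0$ and $y^i\to x^*$. Now \eqref{eq:upper} yields
\[
2^i\|c^-(y^i)\|_2^2\le V+2^{-i}-f(y^i)\to0 .
\]
Put $\mu^i=2^{i+1}c^-(y^i)$. Then $\sum_l\mu^i_l|c_l(y^i)|=2^{i+1}\|c^-(y^i)\|_2^2\to0$. Moreover, $\nabla R(y^i)=\nabla f(y^i)-\nabla c(y^i)\mu^i+(y^i-z^i)$, so \eqref{eq:probe} gives the other condition of Definition~\ref{def:CAKKT}.
\end{proof}

\section{Limits of the results}\label{sec:limits}
\subsection{Strict decrease is not enough}
MPECopt accepts any BNLP solution that lowers the objective. The decrease assumed in~\cite[Assumption 4.3]{NL} applies only if the solver starts at a point that is feasible for the BNLP. A step to a distant branch escapes this assumption. As a result, the third outcome of~\cite[Theorem 4.2]{NL} does not hold as stated.

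\begin{example}\label{ex:NL}
Let $g(s)=e^{-1/s}(5+4\sin(1/s))$ for $s>0$, and $g(s)=0$ for $s\le0$. This function is $C^\infty$. Since $4\sqrt2>5$, it has strict local minimizers $1>s_0>s_1>\dots\to0$, one period of the sine apart in $1/s$, with strictly decreasing values. Consider
\[
\begin{aligned}
\min\quad&g(s)+(p-1)^2+(q-1)^2+(p-q)(u-v)\\
\text{s.t.}\quad&0\le p\perp q\ge0,\quad0\le u\perp v\ge0,\quad|s|\le1,\quad p,q,u,v\le3 .
\end{aligned}
\]
The feasible set is compact, and MPEC-LICQ holds at all its points. In the coordinates $(s,p,q,u,v)$, put $x^k=(s_k,1,0,0,0)$ for even $k$ and $x^k=(s_k,0,1,0,0)$ for odd $k$. Then $f(x^k)=1+g(s_k)$ is strictly decreasing.

For even $k$ we have $\nabla f(x^k)=(0,0,-2,1,-1)$. With radius $2$, every optimal step of the LPEC of~\cite{NL} has $d_q=d_v=2$, and so selects the branch $p=u=0$. On this branch $f=g(s)+1+(q-1)^2+qv$, and $x^{k+1}$ is a local minimizer. Odd $k$ is symmetric.

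Let the solver return $x^{k+1}$ on these calls and a global minimizer on all other Phase~II calls. It satisfies \cite[Assumption 4.3]{NL}, because $x^k$ is infeasible for the selected branch. Phase~II, started at $x^0$, then generates $\{x^k\}$. The two accumulation points have the descent directions $e_v$ and $e_u$, respectively, so neither is B-stationary.

Phase~I can indeed deliver $x^0$. For $0<\tau<1$, the point $(s_0,\sqrt\tau,\sqrt\tau,0,0)$ is stationary for its relaxed problem, and the LPEC there is indifferent among the four branches. Rescaling the variables gives an example for any other fixed radius.
\end{example}

\subsection{Finite termination fails for smooth data}
One would like to remove definability from Theorem~\ref{th:finite}. No method based on BNLP solves allows this, even under MPEC-LICQ.

\begin{proposition}\label{pr:smooth}
Consider the problems
\[
\min f(s,u,v)\quad\text{s.t.}\quad|s|\le1,\quad u,v\le1,\quad0\le u\perp v\ge0 .
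\]
Fix a deterministic method that learns about $f$ only by evaluating $f$ and its derivatives and by calling a solver for the two BNLPs. There are $f\in C^\infty$ and a solver such that the method never evaluates, receives or outputs a B-stationary point. The solver always returns a KKT point of the BNLP, and it strictly decreases $f$ unless it starts at a global minimizer.
\end{proposition}
\begin{proof}
We construct $f=b(s)+\frac12(u-v+a(s))^2$ with $|a|<1$, where $b'<0$ to the left and $b'>0$ to the right of some $s^*\in(-1,1)$. In the variables $s$ and $u-v$, the feasible set is a square and $f$ is smooth. A B-stationary point therefore has $u-v=-a(s)$ and $s=s^*$. So it suffices to keep $s^*$ different from every $s$-coordinate that is \emph{used} in a request or an answer.

We maintain smooth functions $a,b$ and a compact interval $J\subset(-1,1)$ of positive length that contains no used coordinate. On $J$, we have $a=0$ and $b$ is constant. To the left of $J$ we have $b'<0$, and to the right $b'>0$. Initially $a=0$.

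To \emph{shrink} $J$ to an interval $J'$ in its interior, subtract from $b$ a small positive multiple of a smooth bump with the following properties. It vanishes near all used coordinates, is constant on $J'$, is nondecreasing to the left of $J'$ and nonincreasing to the right, and has nonzero derivative on $J\setminus J'$.

Let the $k$th request have $s$-coordinate $\sigma$. We respond in three steps.
\begin{enumerate}
\item Shrink $J$ so that $\sigma\notin J$ and $J$ has length at most $2^{-k}$. Mark $\sigma$ as used. Now $b(\sigma)$ exceeds the value of $b$ on $J$.
\item Choose disjoint compact intervals $J_+,J_-,J'$ in the interior of $J$. Add to $a$ a small positive bump supported in $J_+$ and a small negative bump supported in $J_-$. Then shrink $J$ to $J'$ by a much smaller perturbation. Now $b+a^2/2$ attains its maximum over $J_\pm$ at an interior point $s_\pm$, where $\pm a(s_\pm)>0$ and the value is below $b(\sigma)$. Mark $s_\pm$ as used.
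\item Answer an evaluation with the current $f$. Answer a solver call with $(s_+,0,0)$ on the branch $v=0$, and with $(s_-,0,0)$ on the branch $u=0$. These are KKT points, and their values are below $b(\sigma)$, hence below the starting value.
\end{enumerate}
A repeated request gets its earlier answer. An output counts as a request, and if the method halts we continue with dummy requests.

Choose the perturbations at stage $k\ge1$ to have total $C^k$-norm below $2^{-k-1}$. Then $a$ and $b$ converge in $C^\infty$ with $|a|<1$, and their derivatives at used coordinates never change. The intervals shrink to a point $s^*$ that is never used. Every perturbation of $b'$ is nonpositive to the left of $s^*$ and nonnegative to the right, so $b'$ has the required signs. On all other inputs, let the solver return the global minimizer $(s^*,0,0)$, which lies on both branches.
\end{proof}

\subsection{The Abadie condition is not enough}
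One would also like to weaken the error bound to the Abadie condition, which says that $\T_\Omega(x)$ equals the linearized cone of Definition~\ref{def:B}. Asymptotically this can be done by brute force, since a penalized grid search approaches global minimizers. However, no analogue of Theorem~\ref{th:complexity} holds, even for $m=0$.

\begin{proposition}\label{pr:abadie}
For each $N$ there are problems indexed by $\xi\in\{\pm1\}^N$, with $n=N+1$ and $C^2$ data, that have the following properties.
\begin{enumerate}
\item[(a)] The origin is feasible, $D=G=1$, and $\omega(\rho)\le L\rho$ with an absolute constant $L$.
\item[(b)] The Abadie condition holds at every feasible point, and some feasible point is $(\eps,\pi,K)$-stationary for all $\eps,\pi,K>0$.
\item[(c)] For all $\pi,K>0$ there is $\eps_0>0$, independent of $N$, such that the following holds for $\eps\le\eps_0$. Let $\xi$ be uniformly random. Let a possibly randomized method evaluate the data and their first two derivatives at $T$ points, one of which is its output. Then the output is $(\eps,\pi,K)$-stationary with probability at most $Te^{-N/32}$.
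\end{enumerate}
\end{proposition}
\begin{proof}
Fix a smooth, compactly supported $\chi:\R\to[-2,2]$ with $\chi(v)=v$ on $[-1,1]$. Let $\psi(r)=\max(0,4r-2)^3$. On $X=[0,1]\times[-2,2]^N$, with $x=(t,w)$, consider
\[
\min\ -t\quad\text{s.t.}\quad t^2\pm w_i\ge0\ \ (i=1,\dots,N),\qquad c_0(x):=t^6\big(\psi(r(x))-1\big)\ge0 .
\]
Here $r(x)=\frac1N\sum_i\xi_i\chi(w_i/t^2)$ for $t\ne0$, and $c_0=0$ for $t=0$.

(a) Since $\chi$ has compact support and $r$ is an average, the first two derivatives of $r$ are $O(t^{-2})$ and $O(t^{-4})$ for $0<|t|\le1$. These bounds hold for the norms induced by $\|\cdot\|$, uniformly in $N$ and $w$. So the first two derivatives of $c_0$ are $O(t^4)$ and $O(t^2)$, and (a) follows.

(b) For $t>0$, use the coordinates $t$ and $v=w/t^2$. The feasible set is then given by $t\le1$, $\|v\|\le1$ and $\xi^\top v\ge\frac34N$. The active constraint gradients are positive multiples of the gradients of these linear constraints, which have an interior point. Hence MFCQ holds.

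The only feasible point with $t=0$ is the origin. Its linearized cone is the ray through $(1,0)$, which is tangent to the feasible curve $(t,t^2\xi)$. So the Abadie condition holds there too. Finally, $\Delta_\pi=0$ at the feasible point $(1,\xi)$.

(c) Call $x$ \emph{informative} if $t\ne0$ and $r(x)\ge\frac12$. At any other point, $c_0$ and its first two derivatives agree with those of $-t^6$. By Hoeffding's inequality, a fixed point is informative with probability at most $e^{-N/32}$.

Fix the method's random choices, and run it with $-t^6$ in place of $c_0$. This gives $T$ points that do not depend on $\xi$. With probability at least $1-Te^{-N/32}$, none of them is informative, and then the true run is the same.

Let $x\in X$ be a point that is not informative and has $h(x)\le\eps$. Then $t\le\eps^{1/6}$. For small $\eps$, the step $d=(\eps,0)$ stays in $X$ and satisfies $\ell(x;d)\le h(x)+6t^5\eps$. Hence $\Delta_\pi(x,\eps)\ge\eps-6\pi\eps^{11/6}$. This exceeds $K\eps^2$ once $\eps$ is small in terms of $\pi$ and $K$.
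\end{proof}

\section{Conclusions and summary}\label{sec:concl}
A local error bound at an accumulation point is enough to make that point B-stationary, with $C^1$ data and inexact subproblem solves. From a feasible start, and with the error bound on the whole feasible set, the same method has optimal evaluation complexity. With exact BNLP steps it also terminates finitely on definable data. Propositions~\ref{pr:smooth} and~\ref{pr:abadie} rule out the natural strengthenings of these two results.

Some questions remain open. Theorem~\ref{th:nocq} covers only the accumulation points with the least objective value, and it gives no rate. Our complexity bound counts LPECs, each of which is a combinatorial problem, whereas the method of~\cite{BM} avoids them under its stronger assumption. We have not tested the methods numerically.

\appendix
\section{Proofs of lemmas from Section~\ref{sec:method}}\label{app}
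\begin{proof}[Proof of Lemma~\ref{lem:Delta}]
(a) The set $C$ is a finite union of polyhedra, and $\ell(x;\cdot)$ is piecewise affine. So for all small $\|d\|$, we have $x+d\in C$ if and only if $d\in\T_C(x)$, and $\ell(x;d)-h(x)=h'(x;d)$. For small $\rho$ it follows that
\[
\Delta_\pi(x,\rho)=\rho\max\{-\Phi_\pi'(x;d)\mid d\in\T_C(x),\ \|d\|\le1\}.
\]
The maximum is zero exactly when $x$ is stationary.

(b) Let $s$ with $\|s\|=1$ violate Definition~\ref{def:B}, and put $\gamma=-\nabla f(x)^\top s>0$. For small $\rho$ we have $x+\rho s\in C$ and $\ell(x;\rho s)=0=h(x)$. So $\Delta_\pi(x,\rho)\ge\gamma\rho$ for every $\pi$.

(c) Let $d$ attain $\Delta_\pi(x,\rho)$, and put $d^k=x+d-x^k$. Then $x^k+d^k\in C$, and $\|d^k\|\le2\rho$ for large $k$. The objective of \eqref{eq:lpec} is continuous in $(x,d)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restore}]
Write $\beta=h(y)$. The step $d$ from $y$ to a nearest point of $\Omega$ has $\|d\|\le\kappa\beta$. By \eqref{eq:taylor}, it satisfies $\ell(y;d)\le\kappa\beta\,\omega(\kappa\beta)\le\beta/8$, so it is feasible for \eqref{eq:rest}. The computed step therefore has norm at most $2\kappa\beta$. The new point has infeasibility at most
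\[
\tfrac12\beta+2\kappa\beta\,\omega(2\kappa\beta)\le\tfrac34\beta .
\]
Thus neither $h(y)$ nor $\|y-x^*\|+8\kappa h(y)$ increases, and the hypotheses hold again at the new point.

Summing the steps gives $\|z-y\|\le8\kappa\beta$. Since $(3/4)^3<1/2$, we also have $\pi h(z)\le\beta$. Hence $\Phi_\pi(z)\le f(y)+8\kappa G\beta+\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Divide the run into \emph{passes}. Each pass starts with $\rho=\eps$ and ends with an acceptance or with $\rho>1$. A pass that ends with an acceptance at $\rho=2^i\eps$ executes line~\ref{l:plain} exactly $i+1\le4^i$ times and lowers $\Phi_\pi$ by at least $4^i\eps^2$. The total decrease is at most $D'$. So these passes execute line~\ref{l:plain} at most $D'\eps^{-2}$ times in all, and the last pass executes it $\log_2(2/\eps)$ times.

Line~\ref{l:corr} is reached for at most $\nu$ radii in a pass, and it solves at most $1+3\nu$ LPECs each time. This makes at most $4\nu^2$ per pass. It is reached only in the last pass and in passes that lower $\Phi_\pi$ by more than $\pi^{-2}$. There are at most $D'\pi^2+1$ such passes, which proves the count.

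In the last pass, the step $d$ of line~\ref{l:plain} is rejected for every dyadic $\rho\ge\eps$. By \eqref{eq:taylor},
\[
\tfrac12\Delta_\pi(x,\rho)\le\Phi_\pi(x)-\Phi_\pi(x+d)+(1+\pi)\rho\,\omega(\rho)<\rho^2+(1+\pi)\rho\,\omega(\rho).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHPS} R. Andreani, G. Haeser, R. W. Prado, L. D. Secchin. Primal-dual global convergence of an augmented Lagrangian method under the error bound condition. Preprint.
\bibitem{AMRS} R. Andreani, J. M. Mart\'inez, A. Ramos, P. J. S. Silva. Strict constraint qualifications and sequential optimality conditions for constrained optimization. \emph{Math. Oper. Res.} 43, 2018.
\bibitem{AMS} R. Andreani, J. M. Mart\'inez, B. F. Svaiter. A new sequential optimality condition for constrained optimization and algorithmic consequences. \emph{SIAM J. Optim.} 20, 2010.
\bibitem{BCH} M. Benko, M. \v{C}ervinka, T. Hoheisel. Sufficient conditions for metric subregularity of constraint systems with applications to disjunctive and ortho-disjunctive programs. arXiv:1906.08337.
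\bibitem{BG} M. Benko, H. Gfrerer. An SQP method for mathematical programs with complementarity constraints with strong convergence properties. \emph{Kybernetika} 52, 2016.
\bibitem{BM} E. G. Birgin, J. M. Mart\'inez. Augmented Lagrangian methods with telescopic subproblems for MPCCs and cardinality constraints with general constraints: constraint-preserving swaps and B-stationarity. arXiv:2611.08404.
\bibitem{BDLS} J. Bolte, A. Daniilidis, A. Lewis, M. Shiota. Clarke subgradients of stratifiable functions. \emph{SIAM J. Optim.} 18, 2007.
\bibitem{CM} P. H. Calamai, J. J. Mor\'e. Projected gradient methods for linearly constrained problems. \emph{Math. Program.} 39, 1987.
\bibitem{CDHS} Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.} 184, 2020.
\bibitem{CGT} C. Cartis, N. I. M. Gould, Ph. L. Toint. On the evaluation complexity of composite function minimization with applications to nonconvex nonlinear programming. \emph{SIAM J. Optim.} 21, 2011.
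\bibitem{DM} A. De Marchi. Mixed-integer linearity in nonlinear optimization: a trust region approach. arXiv:2310.17285.
\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{FK} M. L. Flegel, C. Kanzow. Abadie-type constraint qualification for mathematical programs with equilibrium constraints. \emph{J. Optim. Theory Appl.} 124, 2005.
\bibitem{Fl} R. Fletcher. \emph{Practical Methods of Optimization}, 2nd ed. Wiley, 1987.
\bibitem{GD} L. Guo, Z. Deng. A new augmented Lagrangian method for MPCCs---theoretical and numerical comparison with existing augmented Lagrangian methods. \emph{Math. Oper. Res.} 47, 2022.
\bibitem{HLZZ} Z. Hu, X. Liu, S. Zeng, J. Zhang. Randomized branch methods with inexact subproblems for Bouligand stationarity in linear and quadratic programs with complementarity constraints. arXiv:2609.29888.
\bibitem{JKMW} X. Jia, C. Kanzow, P. Mehlitz, G. Wachsmuth. An augmented Lagrangian method for optimization problems with structured geometric constraints. \emph{Math. Program.} 199, 2023.
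\bibitem{KK} C. Kanzow, J. Kr\"uger. Convergence of the safeguarded augmented Lagrangian method under the Polyak--{\L}ojasiewicz constraint qualification for constrained composite optimization. arXiv:2606.25567.
\bibitem{KS} C. Kanzow, A. Schwartz. The price of inexactness: convergence properties of relaxation methods for mathematical programs with complementarity constraints revisited. \emph{Math. Oper. Res.} 40, 2015.
\bibitem{KLLM} C. Kirches, J. Larson, S. Leyffer, P. Manns. Sequential linearization method for bound-constrained mathematical programs with complementarity constraints. \emph{SIAM J. Optim.} 32, 2022.
\bibitem{KLT} T. G. Kolda, R. M. Lewis, V. Torczon. Optimization by direct search: new perspectives on some classical and modern methods. \emph{SIAM Rev.} 45, 2003.
\bibitem{LM} S. Leyffer, T. S. Munson. A globally convergent filter method for MPECs. Preprint, Argonne National Laboratory, 2007.
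\bibitem{Mo} A. Mohammadi. Penalty methods to compute stationary solutions in constrained optimization problems. arXiv:2206.04020.
\bibitem{NL} A. Nurkanovi\'c, S. Leyffer. A globally convergent method for computing B-stationary points of mathematical programs with equilibrium constraints. arXiv:2501.13835. Numbering refers to the 2026 revision.
\bibitem{OW} G. Olikier, I. Waldspurger. Projected gradient descent accumulates at Bouligand stationary points. arXiv:2403.02530.
\bibitem{Ro} S. M. Robinson. Stability theory for systems of inequalities, part II: differentiable nonlinear systems. \emph{SIAM J. Numer. Anal.} 13, 1976.
\bibitem{SS} H. Scheel, S. Scholtes. Mathematical programs with complementarity constraints: stationarity, optimality, and sensitivity. \emph{Math. Oper. Res.} 25, 2000.
\bibitem{SSt} S. Scholtes, M. St\"ohr. Exact penalization of mathematical programs with equilibrium constraints. \emph{SIAM J. Control Optim.} 37, 1999.
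\bibitem{So} R. I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.
\bibitem{WTP} J. Wang, A. Themelis, P. Patrinos. A smoothed augmented Lagrangian method for mathematical programs with vertical complementarity constraints. arXiv:2610.18048.
\bibitem{WB} K. Wang, L. T. Biegler. Piecewise M-stationarity and convergence of a bounding algorithm for mathematical programs with complementarity constraints. arXiv:2603.23389.
\end{thebibliography}
\end{document}
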